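\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}

\def\ve{\varepsilon}
\def\vp{\varphi}
\def\vrt{\vartheta}
\def\dd{\,\mathrm{d}}
\def\dive{\mathrm{div}\,}
\def\sign{\mathrm{sign}\,}
\def\expe{\mathrm{e}}
\def\real{\mathbb{R}}
\def\io{\int_{\Omega}}
\def\ipo{\int_{\partial\Omega}}
\def\be{\begin{equation}\label}
\def\ee{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Nonuniqueness for diffusion in porous media\\ with hysteresis-dependent permeability}
\author{Claude}
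\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mass balance equation for an unsaturated porous medium is well posed if the pressure-saturation relation has no hysteresis, and also if the permeability does not depend on the saturation. We show that uniqueness can fail when both effects are present. In every space dimension, and for every permeability law of Brooks-Corey or Mualem type, an explicit Preisach operator and bounded initial data, regular except at one point, give rise to a continuum of solutions. There are no sources, the boundary pressure is constant, and the permeability stays bounded away from zero. In dimension three and higher the data have finite Dirichlet integral, and the solutions lie in the class in which existence has been proved by convexification.
\end{abstract}


\section{Introduction}\label{sec:intr}

In an unsaturated porous medium, the saturation depends on the pressure through a hysteresis relation, and the permeability depends on the saturation. Each of these effects alone is compatible with well-posedness. Without hysteresis, the evolution is an $L^1$-contraction, see Otto \cite{otto}. With Preisach hysteresis and a saturation-independent permeability, uniqueness and $L^1$-stability follow from the inequality of Hilpert \cite{hilp}, see also \cite{vis,colli}. The combination of the two effects was studied by Bagagiolo and Visintin \cite{bavi} with an additional rate-dependent term. For play-type hysteresis with such a term, uniqueness was proved by Cao and Pop \cite{cao}, and further references can be found in \cite{schw2,mitra}. In the rate-independent case, Schweizer \cite{schw1} showed that gravity-driven planar fronts can be unstable, so that the $L^1$-contraction is lost. Gavioli and Krej\v c\'{\i} \cite{perme} proved existence for degenerate Preisach operators without any regularization and left uniqueness open. Their existence theory was extended in \cite{gravi,speed}. We are not aware of any earlier example of nonuniqueness.

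We consider the model of \cite{perme} in a homogeneous medium,
\be{e1}
s_t = \dive\big(\kappa(s)\nabla u\big), \qquad s = G[u] \qquad \mbox{in } Q=\Omega\times(0,T),
\ee
where $u$ is the pressure, $s$ the saturation, $\kappa$ the permeability, and $G$ a Preisach operator with initial memory $\lambda$. The boundary and initial conditions are
\be{e2}
-\kappa(s)\nabla u\cdot n = \gamma(u-u^*) \ \mbox{ on } \partial\Omega, \qquad u(\cdot,0)=u_0 \ \mbox{ in } \Omega.
\ee
Our main result is that this problem can have a continuum of solutions for the same bounded data, although $\kappa$ and $G$ are Lipschitz continuous and $\kappa(s)$ is uniformly positive. This happens for all the usual permeability laws, for degenerate as well as nondegenerate operators $G$, and with or without gravity. The initial data satisfy the regularity and compatibility conditions of \cite{perme} outside any neighborhood of one point.

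The mechanism is as follows. Thin and almost dry spherical layers of radii $\ve,\ve^2,\ve^3,\dots$ divide a moist medium into shells. A layer is almost impermeable until the pressure on it exceeds a wetting threshold. After that it conducts, and because of hysteresis it continues to conduct when the pressure drops. We choose the initial pressure in such a way that an isolated shell never reaches the threshold on its walls. If, however, the layers inside the shell have already been wetted, then the pressure on the outer wall overshoots, and the next layer is wetted as well. Hence all layers may stay dry, or they may break one after another in a cascade which leaves the origin at time zero. The passage from a scale-invariant instability to nonuniqueness is familiar from fluid dynamics, see Jia and \v Sver\'ak \cite{js}, and a self-similar chain of switches was used by Tao \cite{tao} to produce blow-up.

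The paper is organized as follows. Section~\ref{stat} contains the definitions and the main Theorem~\ref{t1}. In Section~\ref{disc} we construct solutions for regular data by time discretization, and in Section~\ref{loca} we derive local estimates and a compactness result. The pressure profile in one shell is designed in Section~\ref{heat}, which deals only with the linear heat equation. Section~\ref{casc} shows that both scenarios persist in the nonlinear problem, and the proofs are completed in Section~\ref{proo}.


\section{Statement of the problem}\label{stat}

We denote by $B_\varrho$ the open ball of radius $\varrho$ centered at $0\in\real^N$, $N\ge1$. Throughout the paper $\Omega=B_1$, and $\gamma>0$ and $u^*$ are constants. Radial functions are identified with functions of $y=|x|$.

For $r\ge0$ and an input with $u(x,\cdot)\in W^{1,1}(0,T)$, the {\em play\/} $\xi^r$ with threshold $r$ and initial memory $\lambda$ is the solution of
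\be{play}
|u-\xi^r|\le r, \qquad \xi^r_t\,(u-\xi^r-z)\ge0 \ \ \forall z\in[-r,r], \qquad \xi^r(x,0)=\lambda(x,r).
\ee
It extends to continuous inputs and is Lipschitz continuous with respect to the input and the memory in the sup-norm, uniformly in $r$, see \cite{book}. For $0<\delta\le1/8$ and $0\le a<1$ we put
\be{G}
G[u]=\frac32+a\delta u+\int_0^\infty\rho(r)\,\xi^r\dd r, \qquad \rho(r)=\mathbf 1_{[1,2]}(r)+(1-a)\,\expe^{-r/\delta}.
\ee
The main wetting and drying curves of $G$ have slope close to $1$, while small loops have slope at most $\delta$. For $a=0$ this is a Prandtl-Ishlinskii operator with positive density, hence a regular convexifiable Preisach operator in the sense of \cite{perme}. For $a>0$ it is nondegenerate.

\begin{hypothesis}\label{hy1}
The function $\kappa:(0,1)\to(0,\infty)$ is locally Lipschitz continuous, and $\kappa(s)/s\to0$ as $s\to0+$.
\end{hypothesis}

This covers the power laws $\kappa(s)=s^k$, $k>1$, and the van Genuchten-Mualem laws.

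\begin{definition}\label{ddat}
A measurable initial memory $\lambda$, with initial pressure $u_0=\lambda(\cdot,0)$ and initial saturation $s_0=G[u](\cdot,0)$, is {\em admissible\/} if it is radial in $x$ and $1$-Lipschitz in $r$, if $u_0=u^*$ near $\partial\Omega$, and if for some function $m_0$
$$
|u_0|\le\tfrac14,\qquad 2\delta\le s_0\le\tfrac12,\qquad \lambda(x,r)=m_0(x)-r\ \mbox{ for } r\in[1,2],\qquad \lambda(x,r)=0\ \mbox{ for } r\ge4.
$$
It is {\em regular\/} in a relatively open set $D\subset\bar\Omega$ if $u_0$ is smooth in $D$, $\lambda$ is locally Lipschitz in $D\times[0,\infty)$, and
\be{comp}
-\partial_r\lambda(x,r)\in\sign f_0(x)\ \mbox{ for a.\,e. } x\in D,\ r\in(0,\delta), \qquad f_0:=\dive\big(\kappa(s_0)\nabla u_0\big).
\ee
\end{definition}

An admissible memory which is regular in $\bar\Omega$ satisfies all the conditions imposed on the initial data in \cite{perme}.

\begin{definition}\label{dsol}
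A {\em solution\/} of \eqref{e1}--\eqref{e2} is a function $u\in L^\infty(Q)\cap L^1(\Omega;C[0,T])$ with $\nabla u\in L^2(Q;\real^N)$ and $u(\cdot,0)=u_0$, such that $s=G[u]$ takes values in a compact subset of $(0,1)$ and
\be{e4}
\frac{\dd}{\dd t}\io s\vrt\dd x+\io\kappa(s)\nabla u\cdot\nabla\vrt\dd x+\gamma\ipo(u-u^*)\vrt\dd S=0
\ee
in the sense of distributions for every $\vrt\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. It is {\em strong\/} if $u_t$, and hence $s_t$, belongs to the Orlicz space $L^{\Phi_{log}}(Q)$, where $\Phi_{log}(z)=z\log(1+z)$.
\end{definition}

Strong solutions form precisely the existence class of \cite{perme}.

\begin{theorem}\label{t1}
Let $N\ge1$ and let Hypothesis~\ref{hy1} hold. There exists $\delta_0>0$ such that for every $\delta\in(0,\delta_0]$ and $a\in[0,1)$ there are a constant $u^*$ and an admissible memory $\lambda$, regular in $\bar\Omega\setminus\{0\}$, with the following properties.
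\begin{itemize}
\item[{\rm (i)}] For every $T>0$, Problem~\eqref{e1}--\eqref{e2} has a continuum of distinct solutions, all satisfying $|u|\le1/4$ and $\delta\le s\le3/4$.
\item[{\rm (ii)}] Each of them is the limit in $L^1(\Omega;C[0,T])$ of strong solutions whose memories are admissible, regular in $\bar\Omega$, and equal to $\lambda$ outside balls shrinking to the origin.
\item[{\rm (iii)}] If $N\ge3$, then $u_0,s_0\in W^{1,2}(\Omega)$ and all these solutions are strong.
\end{itemize}
\end{theorem}

Only the values of $\kappa$ on $[\delta,3/4]$ enter these solutions. Once $\delta$ is fixed, we may and do replace $\kappa$ outside this interval by constants. It then becomes bounded, uniformly positive, and Lipschitz continuous on $\real$, as required in \cite{perme}.

The data in Theorem~\ref{t1} are discontinuous at the origin, and we do not decide here whether uniqueness holds for data which are regular everywhere. The next result shows that even for such data there is no $L^1$-stability estimate of the kind proved in \cite{hilp,otto}, whatever modulus of continuity is allowed.

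\begin{theorem}\label{t2}
In the situation of Theorem~\ref{t1}, for every $T>0$ there exists $c>0$ with the following property. For each $\varrho>0$ there are two admissible memories, regular in $\bar\Omega$, which have the same $u_0$ and coincide outside $B_\varrho$, and corresponding strong solutions whose saturations satisfy $\max_{t\le T}\io|s-\tilde s|\dd x\ge c$.
\end{theorem}

The same phenomenon occurs in the Richards equation.

\begin{corollary}\label{cg}
Let $g\in\real^N$, and let $\kappa$, $\delta$, $a$, $u^*$ be as in Theorem~\ref{t1}. Put $\hat G[u]=G[u]+\int_{r_*}^{r_*+1}\xi^r\dd r$ with $r_*$ sufficiently large. There is a bounded initial memory for which the problem
$$
s_t=\dive\big(\kappa(s)(\nabla u-g)\big),\quad s=\hat G[u],\qquad -\kappa(s)(\nabla u-g)\cdot n=\gamma(u-u^*-g\cdot x)\ \mbox{ on }\partial\Omega
$$
has a continuum of solutions, which are strong if $N\ge3$.
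\end{corollary}

We shall use the following decomposition of $G$. Let $\alpha$ be the probability measure on $[0,\infty)$ with an atom of mass $a$ at $0$ and density $(1-a)\delta^{-1}\expe^{-r/\delta}$. If $\lambda$ is admissible and $|u|\le1/4$, then the plays with $r\in[1,2]$ can only increase, and those with $r\ge4$ stay at zero. Therefore
\be{dec}
s=m+\delta\sigma,\qquad m(x,t)=\max\Big\{m_0(x),\max_{t'\le t}u(x,t')\Big\},\qquad \sigma=\int\xi^r\dd\alpha(r).
\ee
Since $|\xi^r-u|\le r$, we have
\be{dec1}
|\sigma-u|\le\delta,\qquad |s-m|\le\delta/2,\qquad \delta\le s\le3/4.
\ee
For brevity, a {\em radial solution\/} will always mean a radially symmetric strong solution with $|u|\le1/4$.


\section{Time discretization}\label{disc}

The estimates in this section are those of \cite{colli,perme}. We repeat them because we need their dependence on the data and an intermediate value property of Kneser type. Constants depend only on $N$, $\kappa$, $\delta$, $a$, and $T$.

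\begin{proposition}\label{pex}
Let $\lambda_\nu$, $\nu\in[0,1]$, be admissible memories, regular in $\bar\Omega$ and continuous with respect to $\nu$ in the sup-norm. Assume that $u_0$ and $f_0$ do not depend on $\nu$.
\begin{itemize}
\item[{\rm (i)}] For each $\nu$ there is a radial solution such that
\be{llog}
\int_Q\Phi_{log}(|u_t|)\dd x\dd t\le C\big(1+\|f_0\|_{L^1(\Omega)}\big).
\ee
\item[{\rm (ii)}] Let $\mathcal F$ be a continuous functional on $L^1(\Omega;C[0,T])$. If $\mathcal F>\beta$ on all radial solutions for $\nu=0$, and $\mathcal F<\beta$ on all radial solutions for $\nu=1$, then for some $\nu$ there is a radial solution satisfying \eqref{llog} and $\mathcal F(u)=\beta$.
\end{itemize}
\end{proposition}

The proof occupies the rest of this section. For $\tau=T/n$ and $i=1,\dots,n$ we solve
\be{dis}
\io\Big(\frac{s_i-s_{i-1}}\tau\,\vrt+\kappa(s_i)\nabla u_i\cdot\nabla\vrt\Big)\dd x+\gamma\ipo(u_i-u^*)\vrt\dd S=0\quad\forall\vrt\in W^{1,2}(\Omega),
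\ee
where $s_i$ is given by \eqref{G} with $\xi^r_i=\max\{u_i-r,\min\{u_i+r,\xi^r_{i-1}\}\}$.

\subsection{Uniform bounds}

At each point $x$, the value $s_i$ is a strictly increasing function of $u_i$ with Lipschitz constant $2$, and $s_i=s_{i-1}$ if $u_i=u_{i-1}$. With $\kappa(s_i)$ frozen, \eqref{dis} is monotone and coercive, so that a solution exists by Schauder's theorem. If $u_i,\tilde u_i$ are two solutions, we test their difference by $\min\{(u_i-\tilde u_i)^+/\eta,1\}$, as in \cite{cc}. By Young's inequality the elliptic term is at least $-C\eta\io|\nabla\tilde u_i|^2\dd x$, and letting $\eta\to0$ we get $u_i\le\tilde u_i$. Hence the solution is unique, and in particular radial.

Testing \eqref{dis} by $(\pm u_i-1/4)^+$ we obtain $|u_i|\le1/4$ by induction. Testing by $u_i-u^*$ and using $2(\xi^r_i-\xi^r_{i-1})u_i\ge(\xi^r_i)^2-(\xi^r_{i-1})^2$ we get
\be{ener}
\tau\sum_{i=1}^n\io|\nabla u_i|^2\dd x\le C.
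\ee
For fixed $\tau$, these bounds and uniqueness imply that $u_i\in L^1(\Omega)$ depends continuously on $\nu$.

\subsection{Convexity estimate}

If the input increases from $u_{i-1}$ by $z\in[0,1/2]$, then the saturation increases by
$$
\mathcal B(z)=a\delta z+\int_0^\infty\rho(r)(z-z_r)^+\dd r,\qquad z_r=\xi^r_{i-1}+r-u_{i-1}.
$$
The function $r\mapsto z_r$ is nondecreasing and $2$-Lipschitz, with $z_0=0$ and $z_4\ge3$. Hence $\mathcal B''\ge2\rho_*$ on $(0,1/2)$, where $4\rho_*=\inf_{[0,4]}\rho>0$. Decreasing inputs are treated symmetrically.

Put $U_i=u_i-u_{i-1}$ and $S_i=s_i-s_{i-1}=c_iU_i$, with $c_i=0$ if $U_i=0$. Then $c_i\ge\rho_*|U_i|$, and $c_{i+1}\ge c_i+\rho_*|U_{i+1}|$ whenever $U_iU_{i+1}>0$. Let
$$
f(z)=\frac z{\tau+|z|},\qquad F(z)=\int_0^zf(z')\dd z',\qquad H(z)=zf(z)-F(z)\ge0.
$$
We claim that for $i\ge1$
\be{conv}
(S_{i+1}-S_i)f(U_{i+1})\ge c_{i+1}F(U_{i+1})-c_iF(U_i)+\rho_*|U_{i+1}|H(U_{i+1}).
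\ee
If $U_iU_{i+1}>0$, this follows from $U_if(U_{i+1})\le F(U_i)+H(U_{i+1})$, which expresses the convexity of $F$. Otherwise it follows from $S_if(U_{i+1})\le0$. Equation \eqref{dis} also holds for $i=0$ if we read $s_0-s_{-1}$ as $S_0:=\tau f_0$, and
$$
(S_1-S_0)f(U_1)\ge c_1F(U_1)+\rho_*|U_1|H(U_1)-\tau|f_0|.
$$
We test the difference of \eqref{dis} at $i+1$ and $i$ by $f(U_{i+1})$. The boundary term is nonnegative. Since $|\kappa(s_{i+1})-\kappa(s_i)|\le C|U_{i+1}|$ and $z^2f'(z)\le\tau$, the elliptic term is at least $-C\tau\io|\nabla u_{i+1}|^2\dd x$. Finally, $H(z)\ge\tau(\log(1+|z|/\tau)-1)$. Summing over $i$ and using \eqref{ener}, we obtain \eqref{llog} for the piecewise linear interpolant $\hat u$ of the $u_i$.

\subsection{Passage to the limit}

Let $\tau\to0$, and let $\nu=\nu_\tau$ converge. The interpolants are bounded in $W^{1,1}(Q)$, hence relatively compact in $L^1(Q)$. For $\eta\in(0,T)$ and $M>0$ we have
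$$
\max_{[0,T]}|w|\le\frac1\eta\int_0^T|w|\dd t+M\eta+\frac1{\log(1+M)}\int_0^T\Phi_{log}(|w_t|)\dd t.
$$
Applied to differences of interpolants, this shows that a subsequence converges to some $u$ in $L^1(\Omega;C[0,T])$. The bound \eqref{llog} is preserved by convexity. Since $s_i=G[\hat u](\cdot,i\tau)$, the piecewise constant interpolants of $u_i$ and $s_i$ converge in $L^1(Q)$ to $u$ and $G[u]$. By \eqref{ener} we can pass to the limit in \eqref{dis}, and (i) follows.

In the situation of (ii), this compactness implies that for small $\tau$ we have $\mathcal F(\hat u)>\beta$ for $\nu=0$ and $\mathcal F(\hat u)<\beta$ for $\nu=1$. We choose $\nu_\tau$ with $\mathcal F(\hat u)=\beta$ and let $\tau\to0$. This completes the proof of Proposition~\ref{pex}.


\section{Local estimates}\label{loca}

Let $\pi=\delta\alpha+\mathbf 1_{[1,2]}\dd r$, so that $G[u]=\frac32+\int\xi^r\dd\pi(r)$.

\begin{lemma}\label{lloc}
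Let $u$ be a radial solution, let $l$ be a level such that $w=(\pm(u-l))^+\le1$, and let
$$
E=\frac12\int\Big(\big(\pm(\xi^r-l)-r\big)^+\Big)^2\dd\pi(r).
$$
Then $\delta w^3/16\le E\le w^2$, and for every Lipschitz function $\zeta(x,t)$ vanishing near $\partial\Omega$,
\be{loc}
\frac{\dd}{\dd t}\io\zeta^2E\dd x+\io\zeta^2\kappa(s)|\nabla w|^2\dd x\le\io\Big((\zeta^2)_tE\mp w\,\kappa(s)\nabla u\cdot\nabla\zeta^2\Big)\dd x.
\ee
For the upper sign one may replace $\pi$ by $\delta\alpha$, and then $\delta w^3/16\le E\le\delta w^2$.
\end{lemma}

\begin{proof}
Consider the upper sign, the other one being symmetric. We have $u\ge\xi^r-r$, with equality where $\xi^r_t<0$. Hence $\xi^r_tw\ge\xi^r_t(\xi^r-l-r)^+$, and \eqref{loc} follows by testing \eqref{e4} by $\zeta^2w$. Since $m_tw\ge0$, the contribution of $m$ may be omitted. The bounds on $E$ follow from $u-2r\le\xi^r-r\le u$ and $\alpha([0,w/4])\ge1-\expe^{-w}\ge w/2$.
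\end{proof}

Lemma~\ref{lloc} contains a {\em maximum principle\/}. Let $D\Subset\Omega$, let $u\le l$ in $D$ at time $t'$, and let $u\le l$ in a neighborhood of $\partial D$ for $t\in[t',t'']$. Then $u\le l$ in $D\times[t',t'']$. To see this, choose $\zeta=\zeta(x)$ with gradient supported in that neighborhood.

The next lemma is a variant of the De Giorgi iteration, see \cite[Chapter~II]{lsu}.

\begin{lemma}\label{ldg}
Let $D'\Subset D$ be bounded open sets, and let $\Lambda,\eta>0$. There exists $\omega>0$ with the following property. Let $|v|\le1/2$ in $D\times(t',t'')$, and assume that
\be{dg}
\sup_t\int_D\zeta^2w^3\dd x+\iint\zeta^2|\nabla w|^2\le\Lambda\int_D(\zeta^2w^2)(x,t')\dd x+\Lambda\iint\big(|\nabla\zeta|^2+|\zeta_t|\big)w^2
\ee
for all $w=(v-l)^+$ with $l\ge-1/2$ and all Lipschitz functions $0\le\zeta\le1$ vanishing near $\partial D$. If the set $\{v>l\}$ has measure at most $\omega$ for some such $l$, then $v\le l+\eta$ in $D'\times(t'+\eta,t'')$. If moreover $v(\cdot,t')\le l$ in $D$, then $v\le l+\eta$ in $D'\times(t',t'')$.
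\end{lemma}

\begin{proof}
Put $l_i=l+\eta(1-2^{-i})$ and $w_i=(v-l_i)^+$. Take cylinders $Q_i$ decreasing from $D\times(t',t'')$ and containing the target cylinder, and cutoff functions $\zeta_i$ for $Q_{i+1}\subset Q_i$ with $|\nabla\zeta_i|^2+|\partial_t\zeta_i|\le C4^i$. In the second case they are taken independent of $t$. Let $Y_i=|\{v>l_i\}\cap Q_i|$. Since $w_{i+1}^2\le C2^iw_i^3$, the function $z=\zeta_iw_{i+1}$ satisfies
$$
\sup_t\int_D z^2\dd x+\iint|\nabla z|^2\le C8^iY_i.
$$
The parabolic Sobolev inequality gives $\iint z^{2+4/N}\le C(8^iY_i)^{1+2/N}$, whence $Y_{i+2}\le C^{i+1}Y_i^{1+2/N}$. Thus $Y_{2i}\to0$ if $Y_0$ is small enough.
\end{proof}

For $N\le2$ our data will not satisfy $f_0\in L^1(\Omega)$, so we need compactness without \eqref{llog}. We obtain it by a covering argument of the kind used in partial regularity theory \cite{ckn}.

\begin{proposition}\label{pcom}
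Let $\delta$, $a$, $u^*$ be fixed, and let $u_0$ be continuous in $\Omega\setminus\{0\}$. Let $u^J$ be radial solutions with admissible memories, whose initial values equal $u_0$ outside balls shrinking to the origin. Then $\nabla u^J$ is bounded in $L^2(Q;\real^N)$, and a subsequence of $u^J$ converges in $L^1(\Omega;C[0,T])$.
\end{proposition}

\begin{proof}
We test \eqref{e4} by $u^J-u^*$ and use $\xi^r_tu^J=\xi^r_t\xi^r+r|\xi^r_t|$. This bounds both $\int_Q|\nabla u^J|^2$ and $\int_Q\int_0^\infty r\rho(r)|\xi^r_t|\dd r$. For each $\eta>0$, the function $\eta^{-1}\int_\eta^{2\eta}\xi^r\dd r$ is within $2\eta$ of $u^J$, and its time derivative is bounded in $L^1(Q)$. Hence $u^J$ is relatively compact in $L^2(Q)$. Along a subsequence, $u^J(t)\to u(t)$ in $L^2(\Omega)$ for a.\,e.\ $t$, and the fluxes $\kappa(s^J)\nabla u^J$ converge weakly in $L^2$ to some $q$.

Fix $\eta\in(0,1)$ and $\Omega'\Subset\Omega\setminus\{0\}$. By Lemma~\ref{lloc}, the functions $\pm u^J$ satisfy \eqref{dg} with a common $\Lambda$, and \eqref{dg} is invariant under parabolic scaling. We apply Lemma~\ref{ldg} on finitely many balls in which $u_0$ oscillates by less than $\eta$, over a time interval so short that the measure condition holds trivially. We obtain $t_\eta>0$ such that $|u^J-u_0|\le2\eta$ in $\Omega'\times[0,t_\eta]$ for large $J$.

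For small $\varrho$, cover $\Omega'\times[t_\eta,T]$ by cylinders $Z=B_\varrho(x_0)\times(t_0-\varrho^2,t_0]$, $t_0\le T$, such that the cylinders $Z^*=B_{3\varrho}(x_0)\times(t_0-3\varrho^2,t_0)$ lie in $Q$ and have bounded overlap. Given $\iota\in(0,1)$, call $Z$ good if
$$
\int_{Z^*}\big(|\nabla u|^2+|q|^2\big)\dd x\dd t\le\iota^2\varrho^N.
$$
There are $O(\varrho^{-N})$ bad cylinders, so the corresponding $Z^*$ have total measure $O(\varrho^2)$. By absolute continuity of the integral, their number is in fact $o(\varrho^{-N})$. Thus the measure of their projection onto $\Omega$ tends to zero with $\varrho$.

Let $Z$ be good. By the Poincar\'e inequality there are a constant $l$ and a time $t'\in(t_0-3\varrho^2,t_0-2\varrho^2)$ such that $u^J(t')\to u(t')$ and $\int_{B_{3\varrho}(x_0)}|u(t')-l|^2\dd x\le C\iota^2\varrho^N$. We add the two inequalities \eqref{loc} for $u^J$ with $\zeta=\zeta(x)$, integrate from $t'$, and let $J\to\infty$. For a.\,e.\ $t\in(t',t_0)$ this gives
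$$
\int_{B_{2\varrho}(x_0)}|u(t)-l|^3\dd x\le C\iota^2\varrho^N+\frac C\varrho\int_{Z^*}|q|\dd x\dd t\le C\iota\varrho^N.
$$
If $\iota$ is small in terms of $\eta$ and $J$ is large, then Lemma~\ref{ldg}, rescaled, yields $|u^J-l|\le2\eta$ in $Z$. Letting first $J,J'\to\infty$ and then $\varrho\to0$, we get
$$
\limsup_{J,J'\to\infty}\io\max_{t\in[0,T]}|u^J-u^{J'}|\dd x\le4\eta|\Omega|+|\Omega\setminus\Omega'|.
$$
Since $\eta$ and $\Omega'$ are arbitrary, the assertion follows.
\end{proof}


\section{The heat equation in a shell and in a ball}\label{heat}

Let $0<\mu_1<\mu_2<\dots$ be the positive radial Neumann eigenvalues of $-\Delta$ in $B_1$, with eigenfunctions normalized by $e_k(1)=1$. These are given by Bessel functions. We recall that $e_1(0)<0$, that $e_1'>0$ in $(0,1)$, and that $e_2'$ is negative in $(0,y_0)$ and positive in $(y_0,1)$ for some $y_0$. Put
$$
b_0=\frac1{50\max|e_2|},\qquad \|f\|_*=\|f\|_{L^2(B_1)}+\sup_{1/2\le|x|\le1}|f(x)|,\qquad \Sigma_\ve=B_1\setminus\bar B_\ve.
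$$

\begin{lemma}\label{lpro}
For every $\eta>0$ there exist $d\in(0,1/4)$ and $c,C>0$ with the following property. For all small $\ve>0$ there is a smooth radial function $\phi$ on $\bar B_1$ such that $\phi=0$ in $B_d$, $\phi=-b_0e_2$ near $\partial B_1$,
\be{pro}
|\phi|\le\frac18,\quad |\Delta\phi|\le C,\quad \|\phi+b_0e_2\|_*\le\eta,\quad \int_{B_1}\phi\dd x=0,\quad \int_{B_1}\phi e_1\dd x\ge c\ve^N,
\ee
and the solution $V$ of the heat equation in $\Sigma_\ve$ with homogeneous Neumann conditions and initial value $\phi$ satisfies $V\le0$ on $\partial\Sigma_\ve$ for all $t\ge0$.
\end{lemma}

\begin{proof}
{\it Step 1: the eigenvalue of the shell.} The function $p=e_1'$ is the principal Dirichlet eigenfunction on $(0,1)$ of
$$
-(y^{N-1}p')'+(N-1)y^{N-3}p=\mu y^{N-1}p,
$$
with $\mu=\mu_1$. Let $\tilde\mu$, $\tilde p>0$ be the principal Dirichlet eigenpair on $(\ve,1)$. Put $\tilde e=-y^{1-N}(y^{N-1}\tilde p)'/\tilde\mu$, so that $\tilde e'=\tilde p$, and normalize by $\tilde e(1)=1$. Since $p=O(y)$, cutting off $p$ in the Rayleigh quotient shows that $\tilde\mu\to\mu_1$ as $\ve\to0$. Solving the differential equation from $y=1$, we see that $(\tilde e,\tilde p)\to(e_1,p)$ locally uniformly in $(0,1]$. The Wronskian of $p$ and $\tilde p$ is
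\be{wro}
y^{N-1}(p'\tilde p-p\tilde p')(y)=-(\tilde\mu-\mu_1)\int_y^1z^{N-1}p\tilde p\dd z.
\ee
At $y=\ve$ the left-hand side equals $\tilde\mu\ve^{N-1}p(\ve)\tilde e(\ve)$. Here $p(\ve)\ge c\ve$, and $\tilde e(\ve)\le-c$ because $\tilde e$ is increasing and $e_1(0)<0$. The integral in \eqref{wro} is bounded, since $y^{N-1}\tilde p(y)=\tilde\mu\int_y^1z^{N-1}\tilde e\dd z\le\tilde\mu$. Therefore
\be{gap}
\tilde\mu-\mu_1\ge c\ve^N.
\ee

{\it Step 2: the profile.} Let $d<y_0/2$. Let $\chi$ be a smooth nondecreasing function with $\chi=0$ for $y\le d$, $\chi=1$ for $y\ge2d$, and $\chi'\le2/d$. Fix a nonzero $\psi\in C_c^\infty(y_0,1)$ with $\psi\ge0$, and put
$$
M_0=\frac{b_0}{\mu_2}\chi y^{N-1}e_2'+A\psi,\qquad \phi=y^{1-N}M_0'=-b_0\chi e_2+\frac{b_0}{\mu_2}\chi'e_2'+Ay^{1-N}\psi',
$$
where the constant $A$ is determined by $\int_\ve^1M_0\tilde p\dd y=0$. Since $\int_0^1y^{N-1}e_2'e_1'\dd y=0$, we can make $A$ as small as we wish by taking first $d$ and then $\ve$ small. In particular, $M_0\le0$ in $(0,y_0)$ and $M_0>0$ in $(y_0,1)$. As $|e_2'|\le\mu_2y\max|e_2|$, the first four properties in \eqref{pro} follow.

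By \eqref{wro}, the quotient $P=p/\tilde p$ is decreasing, and $P'\le-c(\tilde\mu-\mu_1)$ on each fixed compact subinterval of $(0,1)$. Now
$$
\int_0^1y^{N-1}\phi e_1\dd y=-\int_\ve^1M_0p\dd y=\int_\ve^1M_0\tilde p\,\big(P(y_0)-P(y)\big)\dd y.
$$
The last integrand is nonnegative, and by \eqref{gap} it is at least $c\ve^N$ on a fixed subinterval of $(y_0,1)$. This completes the proof of \eqref{pro}.

{\it Step 3: the sign on the walls.} Put $M=\int_\ve^yz^{N-1}V\dd z$ and $Z=\int_\ve^yM\tilde p\dd z$. Then $M$ vanishes at $y=\ve$ and $y=1$, and $M_t=y^{N-1}V_y$. Integrating by parts twice we find
$$
Z_t=\tilde pM_y+\tilde\mu\tilde eM-\tilde\mu Z.
$$
Since $Z(1,0)=0$, it follows that $Z$ vanishes at both ends for all $t$. By the sign pattern of $M_0$ we have $Z(\cdot,0)\le0$. At a positive maximum of $Z$ over $[\ve,1]\times[0,t]$ we would have $M=0$ and $\tilde pM_y=Z_{yy}\le0$, hence $Z_t<0$, which is impossible. Thus $Z\le0$. If $V(\ve,t)$ or $V(1,t)$ were positive, then $Z(\cdot,t)$ would be positive near the corresponding end point. This proves the last assertion.
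\end{proof}

The last inequality in \eqref{pro} says that in the full ball the profile excites the slowest mode $e_1$, which is positive on the boundary. To exploit this, we set
\be{par}
L=\log\frac1\ve,\qquad T_*=L^2,\qquad t_1=\ve^2T_*,\qquad K=\frac{N+1}{\mu_2-\mu_1},\qquad \theta=\ve^{\mu_2K+1}.
\ee
Note that $\expe^{-cL^2}$ is smaller than any power of $\ve$ as $\ve\to0$. We also use the standard fact that if $|w|\le1$ solves the heat equation in $B_\varrho(x_0)\times(0,t)$ with zero initial value, then
\be{gau}
|w(x_0,t)|\le C\expe^{-c\varrho^2/t}.
\ee

The next lemma shows that the boundary pressure can stay below $2\theta$ only if a comparatively large mass leaves the ball.

\begin{lemma}\label{love}
Let $\phi$ be as in Lemma~\ref{lpro}, with $\eta=\eta(N)$ small enough. There exists $c_*>0$ such that the following holds for all small $\ve$. Let $v$ be a radial function on $B_1\times[0,T_*]$, weakly continuous in $t$, with $|v|\le1/2$. Assume that
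\begin{itemize}
\item[{\rm (a)}] $v$ solves the heat equation in $\Sigma_\ve\times(0,T_*)$ with initial value $\phi$, and also in $B_1\times(t_1,T_*)$, with square integrable gradient in both cylinders;
\item[{\rm (b)}] there is $t_0\in(0,T_*]$ such that $v_y(1,t)=0$, $v(1,t)<0$, and $\int_{B_1}v\dd x=0$ for $t<t_0$, and either $t_0=T_*$ or $v(1,t_0-)=0$;
\item[{\rm (c)}] $v(1,t)\le2\theta$ for a.\,e.\ $t\in(0,T_*)$.
\end{itemize}
Then $\int_{B_1}v(x,t)\dd x\le-c_*\theta/\ve$ for some $t<T_*$.
\end{lemma}

\begin{proof}
Let $\mathcal S_N(t)$ and $\mathcal S_D(t)$ be the Neumann and Dirichlet heat semigroups in $B_1$. We need two facts about them. First, if $f$ is radial and orthogonal to $1$ and $e_1$, then
\be{neu}
\|\mathcal S_N(t)f\|_{L^2}+|(\mathcal S_N(t)f)(1)|\le C\expe^{-\mu_2t}\|f\|_*\qquad\mbox{for all } t>0.
\ee
For $t\ge1$ this follows from the eigenfunction expansion. For $t\le1$ we use the maximum principle for the part of $f$ in $|x|\ge1/2$, and the off-diagonal bound of the heat kernel for the rest.

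Second, let $\mu_D$, $\psi_D>0$ be the principal Dirichlet eigenpair. We have $\mu_D<\mu_1$, because $e_1$ is a Dirichlet eigenfunction in a smaller ball. By Green's formula, $\int e_k\psi_D\dd x=-c/(\mu_k-\mu_D)$ with $c>0$ independent of $k$. Hence $\int(e_1-e_2)\psi_D\dd x<0$, and there exist $t_D,c_D>0$ such that
\be{dir}
\int_{B_1}\mathcal S_D(t_D)(e_1-e_2)\dd x=-2c_D.
\ee

Put $w=v-\mathcal S_N(t)\phi$ and $\ell=\ve L^2$. For $t\le\min\{t_0,t_1\}$ we have $|w|\le C\expe^{-cL^2}$ in $\ell\le|x|\le1$. This follows from \eqref{gau} for $|x|\le1/2$, and then from the maximum principle for $|x|\ge1/2$. Moreover, $|\mathcal S_N(t)\phi-\phi|\le t\max|\Delta\phi|$. Hence $v(1,t)\le-b_0/2$ for these $t$, and consequently $t_0>t_1$.

We write
$$
v(t_1)=c_1e_1-b_0e_2+f,\qquad f\perp1,\quad f\perp e_1.
$$
For small $\ve$ we have $\|f\|_*\le C\eta$ with $C=C(N)$. Since $w(t_1)$ has zero mean and $e_1(y)=e_1(0)+O(y^2)$,
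$$
\Big|\int_{B_1}w(t_1)e_1\dd x\Big|\le C\ell^{N+2}+C\expe^{-cL^2}=o(\ve^N).
$$
Thus $c_1\ge c\ve^N$ by \eqref{pro}. Put $X=c_1\expe^{-\mu_1(t-t_1)}$ and $Y=b_0\expe^{-\mu_2(t-t_1)}$. By \eqref{neu},
\be{XY}
\|v(t)-Xe_1+Ye_2\|_{L^2}+|v(1,t)-X+Y|\le C\eta Y\qquad\mbox{for } t_1<t<t_0.
\ee
At $t=t_1+KL$ we have $Y/X=O(\ve)$, so that $v(1,t)$ would be positive if $t<t_0$. Therefore $t_0\le t_1+KL<T_*-t_D$. It follows that $v(1,t_0-)=0$ and $Y(t_0)\ge b_0\theta/\ve$, and \eqref{XY} gives
$$
\big\|v(t_0)-Y(t_0)(e_1-e_2)\big\|_{L^2}\le C\eta Y(t_0).
$$
By (c) and the comparison principle, $v(t_0+t_D)\le\mathcal S_D(t_D)v(t_0)+2\theta$. If $\eta$ is small, then \eqref{dir} yields
$$
\int_{B_1}v(t_0+t_D)\dd x\le-c_DY(t_0)+2\theta|B_1|\le-\frac{c_Db_0}2\,\frac\theta\ve,
$$
as required.
\end{proof}


\section{A cascade of dry layers}\label{casc}

We fix $\eta$ as in Lemma~\ref{love}, then $d$, and then $\ve$. Besides the requirements of Section~\ref{heat}, we ask that
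\be{eps}
\theta\le\frac18,\qquad L^2>4,\qquad R:=3L^2<\frac d\ve-1,\qquad C\expe^{-cL^2}\le\frac\theta4,\qquad CL^{2N}<\frac{c_*}\ve,
\ee
where $c$ and $C$ are the constants, depending only on $N$, which occur in \eqref{far}, \eqref{Vdec}, and \eqref{mass} below. From now on $\ve$, $\theta$, and $\phi$ are fixed, and $\delta\le\theta/4$ is the only small parameter. We put $u^*=-\theta$ and
$$
\kappa_\delta=\max_{[\delta,3\delta]}\kappa,\qquad h=\sqrt{\delta\kappa_\delta}.
$$
The number $h$ will be the relative thickness of the layers. By Hypothesis~\ref{hy1},
\be{h}
h/\delta\to0\quad\mbox{and}\quad\kappa_\delta/h\to0\qquad\mbox{as }\delta\to0.
\ee
The first relation means that wetting a layer takes a negligible amount of liquid. The second means that a dry layer insulates.

\subsection{The initial data}

Choose a smooth function $\bar s:[\ve,1]\to[2\delta,1/2]$ which equals $1/2$ on $[\ve,1-3h]$ and near $1$, and equals $2\delta$ on $[1-2h,1-h]$.

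To meet the compatibility condition \eqref{comp}, we replace $\phi$ by a smooth staircase $\bar v$. Take a fine partition of $[\ve,1-h]$ containing the point $d$, and add the node $1$. Let $\bar v=\phi$ at the nodes, except that $\bar v(1)=0$. Between two consecutive nodes, let $y^{N-1}\kappa(\bar s)\bar v'$ be a constant multiple of a smooth function which vanishes near both nodes, increases to a plateau, and then decreases. Since $\kappa$ is only Lipschitz continuous, we omit the nodes in $(1-3h,1-h)$, use $1-3h$ as a node, and support these bumps in intervals where $\bar s$ is constant. Then $\bar v$ is smooth and monotone between the nodes. For small $\delta$ and a fine enough partition,
$$
|\bar v|\le\tfrac18,\qquad \bar v=0\ \mbox{ on }[\ve,d],\qquad |\bar v-\phi|\le\delta\ \mbox{ on }[\ve,1-h],\qquad \bar v\le0\ \mbox{ on }[1-3h,1].
$$
The sets where $(y^{N-1}\kappa(\bar s)\bar v')'$ is positive and negative have disjoint compact closures in $(\ve,1)$. We choose $\bar b\in C_c^\infty(\ve,1)$ with $|\bar b|\le1$ which equals $1$ on the first set and $-1$ on the second.

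Now define
\be{data}
(u_0,s_0,b)(x)=(\bar v-\theta,\bar s,\bar b)\big(|x|/\ve^j\big)\qquad\mbox{for }\ve^{j+1}<|x|\le\ve^j,\quad j\ge1,
\ee
and $(u_0,s_0,b)=(-\theta,1/2,0)$ for $|x|>\ve$. The $j$-th {\em layer\/} and its {\em core\/} are
$$
A_j=\{1-3h\le|x|/\ve^j\le1\},\qquad A_j'=\{1-2h\le|x|/\ve^j\le1-h\}.
$$
We let $\lambda(x,r)=u_0(x)-rb(x)$ for $r\le\delta$, $\lambda(x,r)=m_0(x)-r$ for $r\in[1,2]$, $\lambda(x,r)=0$ for $r\ge4$, and interpolate affinely on $[\delta,1]$ and $[2,4]$.

It remains to choose $m_0$. Whenever $|m_0-s_0|\le\delta/2$, we have $m_0-u_0\ge2\delta$, so that $\lambda$ is $1$-Lipschitz in $r$. The initial value of $G$ is an increasing affine function of $m_0$, and on this interval it differs from $m_0$ by at most $\delta/2$. Hence exactly one such $m_0(x)$ produces the saturation $s_0(x)$, and it is smooth for $x\ne0$. The resulting memory $\lambda$ is admissible and regular in $\bar\Omega\setminus\{0\}$. By scaling,
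\be{scal}
|\nabla u_0|+|\nabla s_0|\le C_\delta|x|^{-1},\qquad |f_0|\le C_\delta|x|^{-2}.
\ee

For $J\ge1$ and $\nu\in[0,1]$ we also define truncated data. We keep \eqref{data} for $|x|>\ve^{J+1}$. For $|x|\le\ve^{J+1}$ we put $u_0=-\theta$, $b=0$, and
$$
s_0=\frac{1-\nu}2+\nu\,\bar s\big(|x|/\ve^{J+1}\big)\ \mbox{ if }|x|>\ve^{J+2},\qquad s_0=\frac12\ \mbox{ if }|x|\le\ve^{J+2}.
$$
The corresponding memories $\lambda^J_\nu$ satisfy the assumptions of Proposition~\ref{pex}. They differ from each other only in the innermost layer $A_{J+1}$, which is dry for $\nu=1$ and moist for $\nu=0$. The time scale of the $j$-th shell is
$$
T_j=\frac{\delta\ve^{2j}}{\kappa(1/2)}\,T_*.
$$

\begin{proposition}\label{pcas}
There exists $\delta_0>0$ such that the following holds for all $\delta\le\delta_0$, $a\in[0,1)$, $J\ge1$, $1\le j\le J+1$, $T\ge T_j$, and every radial solution with memory $\lambda^J_\nu$.
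\begin{itemize}
\item[{\rm (i)}] If $\nu=1$, then $u\le0$ in $A_j\times[0,T_j]$, and $u(\cdot,T_j)\le0$ in $B_{2\ve^j}$.
\item[{\rm (ii)}] If $\nu=0$, then $m(\cdot,T_j)\ge\theta$ in $B_{\ve^j}$.
\end{itemize}
\end{proposition}

The point is that $\delta_0$ does not depend on $J$. We argue by contradiction. Suppose that (i) or (ii) fails for a sequence of solutions with parameters $\delta_n\to0$, $a_n$, $J_n$, and let $j_n$ be the largest index at which it fails. We pass to subsequences without further notice.

\subsection{The rescaled problem}\label{resc}

We measure length in units of $\ve^{j_n}$ and time in units of $\delta_n\ve^{2j_n}/\kappa(1/2)$. The times $T_{j_n}$ and $T_{j_n+1}$ become $T_*$ and $t_1$, and we relabel the layers $A_{j_n},A_{j_n+1},\dots$ as $A_0,A_1,\dots$ By \eqref{eps}, the rescaled domain contains $B_{R+1}$, and no other layer meets this ball. The functions
$$
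v_n=u+\theta,\qquad k_n=\frac{\kappa(s)}{\kappa(1/2)},\qquad q_n=k_n\nabla v_n,\qquad z_n=v_n(\cdot,0)+\frac{s-s_0}{\delta_n}
$$
satisfy $\partial_tz_n=\dive q_n$, $|v_n|\le1/2$, and $k_n\le C$. Outside the layers we have $m=m_0$. Hence, by \eqref{dec} and \eqref{dec1}, $k_n\to1$ uniformly there and $|z_n-v_n|\le2\delta_n$. The layers have total volume $O(h_n)$, so by \eqref{h} the difference $z_n-v_n$ tends to zero in $L^1(B_R\times(0,T_*))$.

We use Lemma~\ref{lloc} with the measure $\delta\alpha$. The factor $\delta$ is absorbed by the time scaling. Thus $v_n$ satisfies \eqref{dg} outside the layers with $\Lambda$ independent of $n$, and the choice $w=v_n+1/2$ gives
\be{flux}
\int_0^{T_*}\!\!\int_{B_R}k_n|\nabla v_n|^2\dd x\dd t\le C.
\ee
Let $\Gamma$ be the union of the origin and the spheres $|x|=\ve^i$, $i\ge0$. Locally in $B_R\setminus\Gamma$, the gradients $\nabla v_n$ are bounded in $L^2$, and spatial mollifications of $z_n$ are compact because $q_n$ is bounded in $L^2$. Since $v_n$ is bounded, we conclude that $v_n\to v$ strongly and $q_n\to q$ weakly in $L^2(B_R\times(0,T_*))$, where
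\be{lim}
v_t=\dive q\ \mbox{ in }B_R\times(0,T_*),\qquad q=\nabla v\ \mbox{ outside }\Gamma.
\ee
The limit $v$ is weakly continuous in time. Its initial value is $v^0=\sum_{0\le i\le I}\phi(\cdot/\ve^i)$, where $\phi$ is extended by zero and $I=\lim(J_n-j_n)\in\{-1,0,\dots,\infty\}$. In particular, $v^0$ vanishes outside $B_1$ and has zero integral. By \eqref{gau},
\be{far}
|v|\le C\expe^{-cL^2}\le\theta/4\qquad\mbox{for }L^2\le|x|\le2L^2,\quad t\le T_*.
\ee

\begin{lemma}\label{lins}
Let $i\in\{0,1\}$, and let $s_0=2\delta_n$ in the core $A_i'$. If $v_n\le\theta$ in $A_i\times[0,t_n^*]$ and $t_n^*\to t^*$, then $v$ satisfies the homogeneous Neumann condition on both sides of the sphere $|x|=\ve^i$ for $t<t^*$. For $i=0$ we have in addition $\int_{B_1}v\dd x=0$, and $v\le\theta/4$ in $1<|x|<2L^2$, for $t<t^*$.
\end{lemma}

\begin{proof}
Up to time $t^*_n$ we have $u\le0<m_0$ in $A_i'$, hence $s\le3\delta_n$ and $k_n\le C\kappa_{\delta_n}$. Let $\chi_n$ be the radial function which equals $1$ inside the core, $0$ outside it, and is affine across it. By \eqref{flux} and \eqref{h},
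$$
\int_0^{t_n^*}\!\!\int|q_n||\nabla\chi_n|\dd x\dd t\le C\big(\kappa_{\delta_n}/h_n\big)^{1/2}\to0.
$$
We test $\partial_tz_n=\dive q_n$ by $\chi_n\vp$ and by $(1-\chi_n)\vp$, where $\vp$ is smooth with compact support in $B_R\times[0,t^*)$. In the limit, the weak form of \eqref{lim} holds separately on each side of the sphere, with no boundary term. This gives the Neumann condition and conservation of mass. The last assertion follows from \eqref{far} and the maximum principle.
\end{proof}

\begin{lemma}\label{lcon}
Let $D'\Subset D\Subset B_R\setminus\Gamma$ be annuli, and let $t^*\in[0,T_*]$. Assume that $v^0\le\theta/4$ in $D$ and $v\le\theta/4$ in $D\times(0,t^*)$. Then there exists $t^{**}>t^*$ such that $v_n\le\theta$ in $D'\times[0,\min\{t^{**},T_*\}]$ for all large $n$.
\end{lemma}

\begin{proof}
For large $n$ we have $v_n(\cdot,0)\le\theta/2$ in $D$. The part of $D\times(0,\min\{t^{**},T_*\})$ where $v_n>\theta/2$ has measure at most $|D|(t^{**}-t^*)+o(1)$. For $t^{**}$ close to $t^*$ we can apply Lemma~\ref{ldg} with $l=\eta=\theta/2$.
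\end{proof}

\subsection{The layers stay dry}

We treat case (i). If $j_n=J_n+1$, then $v_n(\cdot,0)=0$ in $B_R$. By \eqref{far}, Lemma~\ref{lcon}, and the maximum principle, $v_n\le\theta$ in $B_{L^2}\times[0,T_*]$ for large $n$. Thus (i) holds at $j_n$, which is a contradiction.

We may therefore assume that $j_n\le J_n$. Since (i) holds at $j_n+1$,
\be{ind}
v_n\le\theta\ \mbox{ in }A_1\times[0,t_1],\qquad v_n(\cdot,t_1)\le\theta\ \mbox{ in }B_{2\ve}.
\ee
Let $t_n^*$ be the largest $t\le T_*$ such that $v_n\le\theta$ in $(A_0\cup A_1)\times[0,t]$, and let $t_n^*\to t^*$. By Lemma~\ref{lins}, $v$ coincides in $\Sigma_\ve\times(0,t^*)$ with the function $V$ of Lemma~\ref{lpro}. As $V$ is continuous and nonpositive on the walls, there is $\ell\in(0,\ve/3)$ such that $V\le\theta/4$ within distance $3\ell$ of $\partial\Sigma_\ve$ for $t\le T_*$.

By Lemmas~\ref{lins} and \ref{lcon}, there is $t^{**}>t^*$ such that for large $n$ we have $v_n\le\theta$ near the spheres of radii $\ve+2\ell$, $1-2\ell$, and $3$, up to the time $\bar t=\min\{t^{**},T_*\}$. We apply the maximum principle between the last two spheres starting from time $0$. If $\bar t>t_1$, we also apply it inside the first sphere starting from time $t_1$, using \eqref{ind}. We get
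\be{two}
v_n\le\theta\quad\mbox{in }\{1-2\ell<|x|<3\}\times[0,\bar t\,]\quad\mbox{and in }B_{\ve+2\ell}\times[t_1,\bar t\,].
\ee
Together with \eqref{ind} this shows that $t_n^*\ge\bar t$. Hence $t^*=\bar t=t_n^*=T_*$, which is the first part of (i).

Since $V\le0$ on $\partial\Sigma_\ve$, comparison with the principal Dirichlet mode of $B_2$ gives
\be{Vdec}
V\le C\expe^{-cL^2}\le\theta/4\qquad\mbox{in }\Sigma_\ve\times[T_*-1,T_*].
\ee
By Lemma~\ref{ldg}, $v_n(\cdot,T_*)\le\theta$ in $\ve+\ell<|x|<1-\ell$ for large $n$. In view of \eqref{two}, this holds in all of $B_2$. Thus (i) holds at $j_n$, which is a contradiction.

\subsection{The layers break}

We treat case (ii). It holds trivially for $j=J+1$, so $j_n\le J_n$, and $m\ge\theta$ in $B_\ve$ for $t\ge t_1$. Wherever $m\ge\theta$ we have $s\ge\theta/2$, hence $k_n\ge c>0$ with $c$ independent of $n$. By \eqref{flux}, $\nabla v_n$ is bounded in $L^2(B_{1/2}\times(t_1,T_*))$. Since $k_n\to1$ in measure, $q=\nabla v$ in $B_1\times(t_1,T_*)$. This verifies assumption (a) of Lemma~\ref{love}.

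To verify (b), let $t_n^*$ be the largest $t\le T_*$ such that $v_n\le\theta$ in $A_0\times[0,t]$, and let $t_n^*\to t^*$. By Lemma~\ref{lins} and boundary regularity for the Neumann problem, $v$ extends continuously from the inside to $\{1/2\le|x|\le1\}\times[0,t^*]$, with $v(1,0)=-b_0<0$. If $v(1,\cdot)$ has a zero in $[0,t^*]$, we let $t_0$ be the first one. Otherwise $v<0$ in an inner neighborhood of the unit sphere for $t\le t^*$. Then Lemma~\ref{lcon} and the maximum principle give the first bound in \eqref{two}, which forces $t^*=T_*$, and we take $t_0=T_*$.

To verify (c), we use the assumption that (ii) fails at $j_n$. We have $m(\cdot,T_*)\ge\theta$ in $B_1\setminus A_0$, so there is a subset of $A_0$ of positive measure on which $u<\theta$ for all $t\le T_*$. The radial function $w_n=(v_n-2\theta)^+$ vanishes on this set. Where $w_n>0$ we have $m\ge u>\theta$, hence $k_n\ge c$. By \eqref{flux}, $w_n$ is bounded in $L^2(0,T_*;W^{1,2}(B_R))$, and so its trace on the unit sphere is $O(\sqrt{h_n})$ in $L^2$. Therefore $(v-2\theta)^+$ has zero trace there. In other words, both one-sided traces of $v$ are at most $2\theta$.

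By Lemma~\ref{love}, $\int_{B_1}v\dd x\le-c_*\theta/\ve$ at some time $t<T_*$. We show that the exterior cannot hold the missing mass. By \eqref{far} and the maximum principle, $v\le2\theta$ in $1<|x|<2L^2$. Take $\zeta\in C_c^\infty(B_{2L^2})$ with $0\le\zeta\le1$, $\zeta=1$ in $B_{L^2}$, and $|\Delta\zeta|\le CL^{-4}$. Since $\int\zeta v^0\dd x=0$, we obtain from \eqref{lim} and \eqref{far} that
\be{mass}
\int_{B_1}v(t)\dd x=\int_0^t\!\!\int v\,\Delta\zeta\dd x\dd t'-\int_{|x|>1}\zeta v(t)\dd x\ge-CL^{2N}\theta.
\ee
This contradicts \eqref{eps} and completes the proof of Proposition~\ref{pcas}.


\section{Proof of the main results}\label{proo}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $\delta_0$ be as in Proposition~\ref{pcas}, and let $u^*$ and $\lambda$ be as in Section~\ref{casc}. Given $T>0$, fix $j\ge1$ with $T_j\le T$. The functional
$$
\mathcal F(u)=\frac1{|A_j'|}\int_{A_j'}\min\Big\{\theta,\ \max_{t\le T_j}u^+(x,t)\Big\}\dd x
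$$
is continuous on $L^1(\Omega;C[0,T])$. Let $J\ge j$. By Proposition~\ref{pcas}\,(i), $\mathcal F=0$ on all radial solutions with memory $\lambda^J_1$. Since $m_0<\theta$ in $A_j'$, Proposition~\ref{pcas}\,(ii) shows that $\mathcal F=\theta$ on all radial solutions with memory $\lambda^J_0$.

Fix $\beta\in(0,\theta)$. By Proposition~\ref{pex} there exist $\nu_J\in[0,1]$ and radial solutions $u^J$ with memories $\lambda^J_{\nu_J}$ which satisfy \eqref{llog} and $\mathcal F(u^J)=\beta$. By Proposition~\ref{pcom}, a subsequence converges to a function $u_\beta$, strongly in $L^1(\Omega;C[0,T])$ and weakly in $L^2(0,T;W^{1,2}(\Omega))$. The memories coincide with $\lambda$ outside $B_{\ve^{J+1}}$. Hence the saturations converge in $L^1(\Omega;C[0,T])$ to $G[u_\beta]$, computed with the memory $\lambda$.

We can thus pass to the limit in \eqref{e4}. The function $u_\beta$ is a solution with initial memory $\lambda$, it satisfies the bounds in (i), and $\mathcal F(u_\beta)=\beta$. Different values of $\beta$ give different solutions, which proves (i) and (ii).

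If $N\ge3$, then \eqref{scal} shows that $u_0,s_0\in W^{1,2}(\Omega)$, and that the right-hand side of \eqref{llog} is bounded independently of $J$. The bound passes to the limit, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix $j$ as above, and take $J\ge j$ with $\ve^{J+1}<\varrho$. Consider radial solutions with the memories $\lambda^J_0$ and $\lambda^J_1$. By Proposition~\ref{pcas} and \eqref{dec1}, their saturations in $A_j'$ at time $T_j$ are at least $\theta-\delta/2$ and at most $3\delta$, respectively. Since $\delta\le\theta/4$, the assertion holds with $c=\theta|A_j'|/8$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cg}]
We absorb gravity into the initial memory. For large $r_*$ there are smooth functions $\omega_1,\omega_2:[0,\infty)\to[0,1]$ with disjoint compact supports such that $\omega_1=1$ on $[0,4]$, $\omega_2=1$ on $[r_*,r_*+1]$, and $2|g||\omega_i'|\le1$. Put
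$$
\omega=\omega_1-c_0\,\omega_2,\qquad c_0=\frac{\int\omega_1\dd\pi}{1+\int\omega_2\dd\pi}\le2,\qquad \hat\lambda(x,r)=\lambda(x,r)+\omega(r)\,g\cdot x.
$$
Let $u$ be any of the solutions from Theorem~\ref{t1}, and put $\hat u=u+g\cdot x$. The plays with input $\hat u$ and memory $\hat\lambda$ are $\xi^r+\omega(r)\,g\cdot x$. For $r\le4$ this follows from the translation invariance of \eqref{play}. For $r\ge4$ these plays do not move, because $|\hat u-\omega(r)\,g\cdot x|\le1/4+(r-4)<r$. Consequently,
$$
\hat G[\hat u]=G[u]+\Big(\int\omega\dd\pi-c_0\Big)\,g\cdot x=G[u].
$$
Since $\nabla\hat u-g=\nabla u$, the function $\hat u$ solves the problem with gravity. It has the same regularity as $u$, and its initial memory $\hat\lambda$ does not depend on the choice of $u$.
\end{proof}


\begin{thebibliography}{99}

\bibitem{bavi} F.~Bagagiolo, A.~Visintin, Hysteresis in filtration through porous media. {\em Z. Anal. Anwendungen\/} {\bf 19} (2000), 977--997.

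\bibitem{ckn} L.~Caffarelli, R.~Kohn, L.~Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations. {\em Comm. Pure Appl. Math.} {\bf 35} (1982), 771--831.

\bibitem{cao} X.~Cao, I.\,S.~Pop, Two-phase porous media flows with dynamic capillary effects and hysteresis: uniqueness of weak solutions. {\em Comput. Math. Appl.} {\bf 69} (2015), 688--695.

\bibitem{cc} J.~Carrillo, M.~Chipot, On some nonlinear elliptic equations involving derivatives of the nonlinearity. {\em Proc. Roy. Soc. Edinburgh Sect. A\/} {\bf 100} (1985), 281--294.

\bibitem{colli} C.~Gavioli, P.~Krej\v c\'{\i}, Degenerate diffusion with Preisach hysteresis. arXiv:2303.17451.

\bibitem{perme} C.~Gavioli, P.~Krej\v c\'{\i}, Degenerate diffusion in porous media with hysteresis-dependent permeability. arXiv:2402.01278.

\bibitem{gravi} C.~Gavioli, P.~Krej\v c\'{\i}, Deformable porous media with degenerate hysteresis in gravity field. arXiv:2405.10764.

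\bibitem{speed} C.~Gavioli, P.~Krej\v c\'{\i}, Diffusion in porous media with hysteresis and bounded speed of propagation. arXiv:2410.06622.

\bibitem{hilp} M.~Hilpert, On uniqueness for evolution problems with hysteresis. In: {\em Mathematical Models for Phase Change Problems\/} (J.\,F.~Rodrigues, ed.), Birkh\"auser, Basel, 1989, 377--388.

\bibitem{js} H.~Jia, V.~\v Sver\'ak, Are the incompressible 3d Navier-Stokes equations locally ill-posed in the natural energy space? {\em J. Funct. Anal.} {\bf 268} (2015), 3734--3766.

\bibitem{book} P.~Krej\v c\'{\i}, {\em Hysteresis, Convexity and Dissipation in Hyperbolic Equations.} Gakk\=otosho, Tokyo, 1996.

\bibitem{lsu} O.\,A.~Ladyzhenskaya, V.\,A.~Solonnikov, N.\,N.~Ural'tseva, {\em Linear and Quasi-linear Equations of Parabolic Type.} American Mathematical Society, Providence, 1968.

\bibitem{mitra} K.~Mitra, Existence and properties of solutions of extended play-type hysteresis model. arXiv:2009.03209.

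\bibitem{otto} F.~Otto, $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations. {\em J. Differential Equations\/} {\bf 131} (1996), 20--38.

\bibitem{schw1} B.~Schweizer, Instability of gravity wetting fronts for Richards equations with hysteresis. {\em Interfaces Free Bound.} {\bf 14} (2012), 37--64.

\bibitem{schw2} B.~Schweizer, Hysteresis in porous media: Modelling and analysis. {\em Interfaces Free Bound.} {\bf 19} (2017), 417--447.

\bibitem{tao} T.~Tao, Finite time blowup for an averaged three-dimensional Navier-Stokes equation. {\em J. Amer. Math. Soc.} {\bf 29} (2016), 601--674.

\bibitem{vis} A.~Visintin, {\em Differential Models of Hysteresis.} Springer, Berlin, 1994.

\end{thebibliography}

\end{document}
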